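\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,amscd}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\cO{{\mathcal O}}
\def\cI{{\mathcal I}}
\def\phi{{\varphi}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{A normal form for semiconjugate rational functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $B$ be a rational function of degree $d\geq 2$ which is not a Latt\`es function and is not conjugate to $z^{\pm d}$ or $\pm T_d$. We show that all solutions of $A\circ X=X\circ B$ come from a single rational function equivariant under a finite group of M\"obius transformations: one divides by a subgroup and then makes at most $37$ transformations $V\circ U\rightarrow U\circ V$, whatever the value of $d$. We deduce that any function which can be reached from $B$ by such transformations can be reached in $\log_2d+79$ steps. This is sharp up to the additive constant. The main tool is a new inequality for genus zero components of reducible fiber products.
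\end{abstract}

\section{Introduction}

Let $A$ and $B$ be complex rational functions of degree at least two. This paper is concerned with the equation
\begin{equation}\label{semi}
A\circ X=X\circ B,
\end{equation}
where $X$ is a non-constant rational function. When such an $X$ exists, $B$ is called semiconjugate to $A$. For $A=B$ this is the equation of commuting functions, whose study goes back to Fatou, Julia, and Ritt \cite{ritt}.

There are two basic ways to produce solutions of \eqref{semi}. The first uses decompositions. The passage from $V\circ U$ to $U\circ V$ is called an {\it elementary transformation}. A {\it chain of length} $s\geq 1$ from $B$ to $A$ is a sequence $B=B_0,B_1,\dots,B_s=A$ together with decompositions
$$B_{i-1}=V_i\circ U_i,\qquad B_i=U_i\circ V_i,\qquad 1\leq i\leq s,$$
in which factors of degree one are allowed. We call $U=U_s\circ\dots\circ U_1$ the {\it connecting function} of the chain. It satisfies
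\begin{equation}\label{conn}
A\circ U=U\circ B,\qquad V_1\circ\dots\circ V_s\circ U=B^{\circ s}.
\end{equation}
If there is a chain from $B$ to $A$, we write $A\sim B$.

The second way uses symmetry. Let $\Gamma$ be a finite subgroup of $\Aut(\C\P^1)$, let $\phi$ be an endomorphism of $\Gamma$, and let $F$ be a rational function such that
\begin{equation}\label{equiv}
F\circ\gamma=\phi(\gamma)\circ F,\qquad \gamma\in\Gamma.
\end{equation}
For a subgroup $H\subseteq\Gamma$, denote by $\theta_H$ a generator of the field of $H$-invariant rational functions. If $\phi(H)\subseteq H$, then $F$ descends to a rational function $F_H$ with $F_H\circ\theta_H=\theta_H\circ F$. For cyclic groups $\Gamma$ and $H$ of orders $n$ and $m$ this gives
$$F=z^rR(z^n),\qquad \theta_H=z^m,\qquad F_H=z^rR^m(z^{n/m}).$$

Pakovich \cite[Theorem 1.1]{semi} proved that for every solution of \eqref{semi} either $X$ is the connecting function of a chain, or $A$, $B$, $X$ are minimal holomorphic maps between orbifolds of non-negative Euler characteristic. His proof uses a chain to pass to a {\it primitive} solution, that is, one with $\C(X,B)=\C(z)$. The theorem describes the primitive solution, but it says nothing about the length or the structure of the chain.

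Call a rational function {\it special} if it is a Latt\`es function or is conjugate to $z^{\pm d}$ or $\pm T_d$. Special functions are quotients of affine maps, and in \eqref{semi} either both or neither of $A$, $B$ are special \cite{mil}. For them the chain cannot be bounded, as $B=z^6$, $X=z^{2^s}$ shows. For non-special $B$, it was later proved that the class of $B$ under $\sim$ contains finitely many conjugacy classes \cite{rec}, and that there is a largest orbifold of which $B$ is a minimal holomorphic self-map \cite{lat}. The result closest to ours is \cite[Theorem 1.1]{fin}. It states that, once iterates of $B$ are removed from $X$ on the right, the degree of $X$, and hence the length of the chain, is bounded by a computable function of $d=\deg B$. Much more is known for polynomials, where Ritt's decomposition theory is available: see the analysis of \eqref{semi} by Medvedev and Scanlon \cite{ms}, and the bound $\log_2(d+2)$ of Zieve and M\"uller \cite{zm} for decompositions of iterates.

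Our main result puts both alternatives of the theorem of \cite{semi} into one normal form. It shows that all but an {\it absolutely bounded} number of elementary transformations are explained by a finite group, and that one group serves for all solutions.

\begin{theorem}\label{main}
Let $B$ be a non-special rational function of degree $d\geq 2$. Then there exist a group $\Gamma\subset\Aut(\C\P^1)$ of order at most $\max\{60,4d\}$, an endomorphism $\phi$ of $\Gamma$, a rational function $F$ satisfying \eqref{equiv}, and a non-constant rational function $\pi$ with $B\circ\pi=\pi\circ F$, which have the following property. Non-constant rational functions $A$ and $X$ satisfy $A\circ X=X\circ B$ if and only if
\begin{equation}\label{form}
X\circ\pi=U\circ\theta_H\circ F^{\circ k},
\end{equation}
where $k\geq 0$, $H$ is a subgroup of $\Gamma$ with $\phi(H)\subseteq H$, and $U$ is the connecting function of a chain of length at most $37$ from $F_H$ to $A$. Moreover, one can take $\deg(U\circ\theta_H)<2^{13}d^9$.
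\end{theorem}

The case $X=z$ shows that $B$ itself is within $37$ elementary transformations of a quotient of $F$. The minimal holomorphic self-maps of \cite{semi} correspond to {\it automorphisms} $\phi$, and it is essential here that $\phi$ may have a kernel. Theorem \ref{main} also determines the true order of growth of the bounds in \cite{fin} for the chain and for the degree of $X$.

\begin{theorem}\label{length}
Let $B$ be a non-special rational function of degree $d\geq 2$, and let $A$, $X$ satisfy \eqref{semi}. Then
$$X=X_0\circ U\circ B^{\circ k},\qquad \deg(X_0\circ U)\leq d^{\,\log_2d+85},$$
where $k\geq 0$, $U$ is the connecting function of a chain of length at most $\log_2d+79$ from $B$ to a function $\widetilde B$, and $A\circ X_0=X_0\circ\widetilde B$ is a primitive solution. If $A\sim B$, then there is a chain of length at most $\log_2d+79$ from $B$ to $A$.
\end{theorem}

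For example, for $B=z^2(z^n+1)$ and $A=z^2(z+1)^n$ with $n=2^s$, we have $A\sim B$, but every chain between these functions has length at least $s-1$. The same pair shows that the exponent in the bound for the degree is also sharp up to an additive constant. We have not tried to optimize the constants $37$, $79$, $85$.

The obstacle to such results is that the fiber products occurring in a chain may be reducible. We overcome it with the following inequality, in which no irreducibility is assumed. Here $\cO_2^f$ is the orbifold whose index at a point $y$ is the least common multiple of the local degrees of $f$ over $y$.

\begin{theorem}\label{fiber}
Let $h=f\circ p=g\circ q$ be an equality of non-constant rational functions such that $\C(p,q)=\C(z)$ and $\C(p)\cap\C(q)=\C(h)$. Then
$$\chi(\cO_2^f)>-\frac{4}{\deg q}-\frac{2\deg q}{\deg p}.$$
In particular, if $\deg q\geq 256$ and $\deg p\geq 256\deg q$, then $\chi(\cO_2^f)\geq 0$.
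\end{theorem}

When the curve $f(x)=g(y)$ is irreducible, a linear threshold of this kind was obtained in \cite{gen}. Components of reducible curves were treated in \cite{low} by means of higher fiber powers of $f$, which lead to much larger thresholds. For the present state of the problem of describing pairs $p,q$ with $\C(p)\cap\C(q)\neq\C$, see \cite{int}. Our proof applies an isoperimetric inequality of Olson \cite{ol} to the monodromy group.

Finally, our construction gives a bound for periods of curves. It was recently shown in \cite{per}, using a theorem of Beaumont \cite{bea}, that the periods below are bounded for each fixed pair $A_1,A_2$. That bound is not effective, and it is noted there that no bound in terms of the degree is known for rational functions.

\begin{theorem}\label{period}
Let $A_1,A_2$ be non-special rational functions of degree $d\geq 2$. Then every irreducible $(A_1,A_2)$-periodic curve in $\C\P^1\times\C\P^1$ which is neither vertical nor horizontal has period at most $\max\{60,2d\}$.
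\end{theorem}

The second section contains the proof of Theorem \ref{fiber}. In the third section we translate equation \eqref{semi} into the language of fields and bound the finite groups that arise. In the fourth section we use Theorem \ref{fiber} to show that long chains produce Galois coverings. The fifth section contains the proofs of Theorems \ref{main}, \ref{length}, and \ref{period}, followed by examples.

\section{Equation $f\circ p=g\circ q$ and reducible fiber products}

In this section we prove Theorem \ref{fiber}, together with a lemma on functions $f$ for which $\chi(\cO_2^f)\geq 0$.

An orbifold $\cO$ on $\C\P^1$ is given by a function $\nu:\C\P^1\rightarrow\mathbb N$ equal to one outside a finite set. Its Euler characteristic is $\chi(\cO)=2-\sum_y(1-1/\nu(y))$. By the classical computation of Hurwitz, $\chi(\cO)<0$ implies $\chi(\cO)\leq-1/42$.

Let $f$ be a rational function, and let $N$ be the Galois closure of $\C(z)/\C(f)$. The ramification indices of $N$ over $\C(z)$ and over $\C(f)$ define orbifolds $\cO_1^f$ and $\cO_2^f$, with ramification functions $\nu_1^f$ and $\nu_2^f$. If $g(N)$ denotes the genus of $N$, then
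\begin{equation}\label{chi}
2-2g(N)=[N:\C(z)]\,\chi(\cO_1^f)=[N:\C(f)]\,\chi(\cO_2^f).
\end{equation}

The next lemma is due to Olson \cite{ol}. For completeness we include a proof, by the method of atoms of Hamidoune \cite{ham}.

\begin{lemma}\label{olson}
Let $W$ be a generating subset of a finite group $G$ with $1\in W$. If $S\subseteq G$ is non-empty and $SW\neq G$, then $|SW|\geq|S|+|W|/2$.
\end{lemma}

\begin{proof}
Put $\partial S=|SW|-|S|$, and let $\kappa$ be the minimum of $\partial S$ over non-empty $S$ with $SW\neq G$. Call a minimizing set of the least cardinality an atom. For $S$ as above, the non-empty set $S^*=G\setminus SW$ satisfies $S^*W^{-1}\subseteq G\setminus S$, so that $|S^*W^{-1}|-|S^*|\leq\partial S$. Hence $\kappa$ is the same for $W$ and $W^{-1}$, and if $S$ is minimizing for $W$, then $S^*$ is minimizing for $W^{-1}$. We must show that $\kappa\geq|W|/2$, so we may assume that the cardinality $a$ of an atom for $W$ does not exceed that for $W^{-1}$. Then $a\leq|G|-a-\kappa$.

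Let $S_1,S_2$ be intersecting atoms. We have
$$\partial(S_1\cup S_2)+\partial(S_1\cap S_2)\leq\partial S_1+\partial S_2=2\kappa,\qquad \partial(S_1\cap S_2)\geq\kappa.$$
Therefore $|(S_1\cup S_2)W|\leq 2a-1+\kappa<|G|$, and so $\partial(S_1\cup S_2)\geq\kappa$. It follows that $S_1\cap S_2$ is minimizing, that is, $S_1=S_2$. Since left translates of atoms are atoms, there is an atom $H$ containing $1$, and it is a proper subgroup. As $W$ generates $G$, the set $HW$ contains at least two cosets of $H$. Thus $\kappa=|HW|-|H|\geq|HW|/2\geq|W|/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fiber}]
Put $m=\deg p$, $n=\deg q$, $u=\deg f$, $w=\deg g$, so that $um=wn$. Let $N$ be the Galois closure of $\C(z)/\C(h)$, let $G$ be its Galois group, and let $P,Q\subseteq G$ be the subgroups fixing $p$ and $q$. The hypotheses mean that $P\cap Q$ is the subgroup fixing $z$, and that $P$ and $Q$ generate $G$. Hence $QP$ is a generating set containing $1$, and
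\begin{equation}\label{QP}
|QP|=n|P|=\frac nu\,|G|.
\end{equation}
In particular, $n\leq u$.

We write the Riemann--Hurwitz formula in terms of fixed points, as is customary in the study of groups of genus zero (cf. \cite{gt}). Choose an inertia group $I_y\subseteq G$ over each critical value $y$ of $h$, and for a function $\psi$ on $G$ set
$$\cI(\psi)=\sum_y\frac{1}{|I_y|}\sum_{s\in I_y}\psi(s).$$
For a subgroup $H\subseteq G$ let
$$\lambda_H(s)=\frac{|\{t\in G:\ t^{-1}st\in H\}|}{|G|}$$
be the proportion of points of $G/H$ fixed by $s$. The places of $N^H$ over $y$ correspond to the orbits of $I_y$ on $G/H$. Counting these orbits by Burnside's lemma, we obtain
\begin{equation}\label{rh}
\cI(1-\lambda_H)=2+\frac{2g(N^H)-2}{[G:H]}.
\end{equation}

Consider the subgroups
$$P_0=\bigcap_{t\in G}tPt^{-1},\qquad D=\bigcap_{t\in Q}t(P\cap Q)t^{-1}$$
of $P$. Their fixed fields are the Galois closures of $\C(p)/\C(h)$ and of $\C(z)/\C(q)$. By \eqref{chi} and \eqref{rh},
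$$\cI(1-\lambda_P)=2-\frac2u,\qquad \cI(1-\lambda_{P_0})=2-\chi(\cO_2^f),\qquad \cI(1-\lambda_D)=2-\frac{\chi(\cO_2^q)}{w}.$$
For every $y$ we have $1-1/\nu_2^q(y)\leq\frac12\sum_{q(x)=y}(\deg_xq-1)$. Summing over $y$ gives $-\chi(\cO_2^q)<n$. Therefore
\begin{equation}\label{two}
\cI(\lambda_P-\lambda_{P_0})=\frac2u-\chi(\cO_2^f),\qquad \cI(\lambda_P-\lambda_D)<\frac2u+\frac nw.
\end{equation}

We claim that
\begin{equation}\label{point}
\lambda_P(s)-\lambda_{P_0}(s)\leq\frac{2u}{n}\big(\lambda_P(s)-\lambda_D(s)\big),\qquad s\in G.
\end{equation}
The right side is non-negative, and for $s\in P_0$ the left side vanishes. Let $s\notin P_0$, and put
$$S=\{t\in G:\ t^{-1}st\in D\},\qquad S'=\{t\in G:\ t^{-1}st\in P\}.$$
If $S$ is empty, then \eqref{point} follows from $n\leq u$. Suppose that $S$ is non-empty. Since $D$ is normal in $Q$ and is contained in $P$, we have $SQP\subseteq S'$. Since $s\notin P_0$, we have $S'\neq G$. By Lemma \ref{olson} and \eqref{QP}, $|S'|-|S|\geq n|G|/(2u)$. Thus the right side of \eqref{point} is at least one, which proves the claim.

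Applying $\cI$ to \eqref{point} and using \eqref{two}, we get
$$-\chi(\cO_2^f)<\frac{2u}{n}\left(\frac2u+\frac nw\right)=\frac4n+\frac{2n}{m}.$$
The last assertion of the theorem follows because $6/256<1/42$.
\end{proof}

\begin{lemma}\label{twelve}
Let $f$ be a rational function with $\chi(\cO_2^f)\geq 0$, and let $N$ be the Galois closure of $\C(z)/\C(f)$. Then a non-trivial element $s$ of an inertia group of $N/\C(f)$ fixes at most twelve conjugates of $z$.
\end{lemma}

\begin{proof}
Let $I$ be an inertia group containing $s$, lying over a point $y$. By \eqref{chi}, $g(N)\leq 1$. If $|I|>6$, then $g(N)=0$, the Galois group is cyclic or dihedral, and $\langle s\rangle$ is a normal subgroup. If $s$ fixed one conjugate of $z$, it would then fix all of them. So it fixes none.

Let $|I|\leq 6$. The orbits of $I$ on the conjugates of $z$ correspond to the points $x\in f^{-1}\{y\}$, and the stabilizers in the orbit corresponding to $x$ have order $\nu_1^f(x)$. Since $\chi(\cO_1^f)\geq 0$, at most four points satisfy $\nu_1^f(x)>1$. Each of the corresponding orbits has at most three elements.
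\end{proof}

\section{Invariant fields and finite groups}

In this section we realize the functions related to $B$ by semiconjugacies as subfields of one field. This point of view comes from difference algebra (see \cite{cohn}, \cite{ch}, \cite{ms}). We use the following known facts.

\begin{enumerate}
\item[(F1)] A rational function $f$ of degree at least two is a Latt\`es function if it is a quotient of a holomorphic self-map of a torus by a non-constant holomorphic map. The same is true if $\nu(f(x))=\nu(x)\deg_xf$ for all $x$, for some orbifold on $\C\P^1$ (see \cite{mil}, the definition and Theorem 4.1).
\item[(F2)] In \eqref{semi}, $A$ is special if and only if $B$ is special. Iterates of a non-special function are non-special (\cite[Corollary 4.3]{mil}, \cite[Section 2.4]{fin}).
\item[(F3)] For non-special $f$ there are finitely many rational functions $Y_i$ such that every non-constant rational function commuting with $f$ has the form $Y_i\circ f^{\circ l}$, $l\geq 0$ (\cite[Theorem 1.2]{fin}).
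\end{enumerate}

Fix a non-special function $B$ of degree $d\geq 2$, and put
$$M=\max\{60,4d\}.$$
Note that $M\leq 30d$ and $M\leq d^6$. Let $\Omega$ be an algebraic closure of $\C(z)$, and let $\sigma$ be a $\C$-automorphism of $\Omega$ with $\sigma z=B(z)$. For a finitely generated extension $K\neq\C$ of $\C$ inside $\Omega$, set
$$v(K)=\frac{[K(z):\C(z)]}{[K(z):K]},\qquad\text{so that}\qquad \frac{v(K)}{v(L)}=\frac{[KL:L]}{[KL:K]}.$$
The last ratio is unchanged by $\C$-embeddings of $KL$ into $\Omega$. In particular, $v(\sigma K)=v(K)/d$ for all $K$.

We call such a field $K$ a {\it model} if $\sigma K\subseteq K$, and we put $K_\infty=\bigcup_{j\geq 0}\sigma^{-j}K$. The shifts $\sigma^jK$, $j\in\mathbb Z$, of a model are models. The compositum of two models is a model, and so is their intersection, provided that it differs from $\C$.

For a model $K$, the curve with function field $K(z)$ has a self-map of degree $d$ lying over $B$. Its genus is therefore at most one, and by (F1) it is zero. Hence $K=\C(x)$, and $\sigma x=B_K(x)$ for a rational function $B_K$ of degree $d$, defined up to conjugacy. An inclusion of models $L=\C(y)\subseteq K=\C(x)$, with $y=X(x)$, amounts to an equality $B_L\circ X=X\circ B_K$. By (F2), all the functions $B_K$ are non-special.

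\begin{lemma}\label{chain}
If the models $L\subseteq K$ satisfy $\sigma^sK\subseteq L$ for some $s\geq 1$, then $X$ is the connecting function of a chain of length $s$ from $B_K$ to $B_L$.
\end{lemma}

\begin{proof}
The models $K_i=L\cdot\sigma^iK$ satisfy $K_0=K$, $K_s=L$, and $\sigma K_{i-1}\subseteq K_i\subseteq K_{i-1}$. Choose generators $x_i$ of $K_i$ with $x_0=x$, $x_s=y$, and write $x_i=U_i(x_{i-1})$, $\sigma x_{i-1}=V_i(x_i)$. Then $B_{K_{i-1}}=V_i\circ U_i$ and $B_{K_i}=U_i\circ V_i$.
\end{proof}

An extension of models $K/L$ is called {\it primitive} if $L\cdot\sigma K=K$, that is, if the corresponding solution of \eqref{semi} is primitive. Since $[K:L]=[\sigma K:\sigma L]$, this holds exactly when $L$ and $\sigma K$ are linearly disjoint over $\sigma L$. The last part of the next lemma is a form of the description of primitive solutions given in \cite{semi}.

\begin{lemma}\label{prim}
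Let $K/L$ be a primitive extension of models.
\begin{enumerate}
\item[\rm(a)] If $K'$ is a model with $L\subseteq K'\subseteq K$, then $K'/L$ is primitive.
\item[\rm(b)] If $L'$ is a model containing $L$, then $KL'/L'$ is primitive.
\item[\rm(c)] $K\cap L_\infty=L$.
\item[\rm(d)] The Galois closure of $K/L$ is a model.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from linear disjointness, and (b) from the definition. By (a), the model $K'=K\cap L_\infty$ satisfies $K'=L\cdot\sigma^jK'$ for all $j\geq 0$. Since $\sigma^jK'\subseteq L$ for large $j$, we obtain (c). Finally, let $K=\C(x)$, and let $N$ be the Galois closure. The field $\sigma N$ is generated by the conjugates of $\sigma x$ over $\sigma L$. By linear disjointness these are conjugates of $\sigma x\in N$ over $L$, so they lie in $N$.
\end{proof}

For arbitrary models $K$ and $L$, the models $L\cdot\sigma^jK$, $j\geq 0$, decrease strictly until two consecutive terms coincide. From then on they are constant and primitive over $L$. Let $\ell(K,L)$ be the least $j\geq 0$ for which $L\cdot\sigma^jK$ is primitive over $L$. Then
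\begin{equation}\label{halve}
[L\cdot\sigma^jK:L]\geq 2^{\ell(K,L)-j},\qquad j\geq 0.
\end{equation}

Now let $N/L$ be a Galois extension of models with group $\Gamma$. Every $\gamma\in\Gamma$ fixes $\sigma L$ pointwise, and hence preserves $\sigma N$. Therefore
$$\phi(\gamma)=\sigma^{-1}\gamma\sigma$$
defines an endomorphism of $\Gamma$, whose kernel is $\Gal(N/L\cdot\sigma N)$. An intermediate field $N^H$ is a model if and only if $\phi(H)\subseteq H$. Once a generator of $N$ is chosen, the elements of $\Gamma$ become M\"obius transformations, and the identity $\gamma\sigma=\sigma\phi(\gamma)$ becomes \eqref{equiv} for $F=B_N$. The following bound is of the same kind as those in \cite[Section 4]{fin}.

\begin{lemma}\label{group}
In this situation $|\Gamma|\leq M$. If $|\phi(\Gamma)|>60$, then $\Gamma$ is cyclic or dihedral of order at most $2d$, and in the dihedral case $\phi$ takes reflections to reflections.
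\end{lemma}

\begin{proof}
We may assume that $|\Gamma|>60$. Then $\Gamma$ is cyclic or dihedral, and in a suitable coordinate its rotation subgroup is generated by $\rho=\zeta z$, where $\zeta$ has order $n\geq|\Gamma|/2$. If $\phi(\rho)^2=1$, then $|\phi(\Gamma)|\leq 4$. Since $|\ker\phi|\leq[N:\sigma N]=d$, this gives $|\Gamma|\leq 4d$.

Otherwise $\phi(\rho)$ is a rotation, so $F(\zeta z)=\zeta^rF(z)$ for some $r$. Being non-special, $F$ has a zero or a pole in $\C^*$, and hence at least $n$ zeros or $n$ poles. Thus $n\leq d$. Finally, the image of a reflection conjugates $\phi(\rho)$ to $\phi(\rho)^{-1}\neq\phi(\rho)$, so it is a reflection.
\end{proof}

A compositum of models which are Galois over $L$ is again such a model. By Lemma \ref{group}, there is therefore a largest one. We denote it by $\widehat L$. It satisfies $[\widehat L:L]\leq M$, and by Lemma \ref{prim}(d)
\begin{equation}\label{absorb}
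\sigma^{\ell(K,L)}K\subseteq\widehat L\qquad\text{for every model }K.
\end{equation}

Let $\Lambda$ be the union of all models. It is a field with $\sigma\Lambda=\Lambda$, and by \eqref{absorb} it equals $(\widehat L)_\infty$ for every model $L$. Each field $\sigma^{-j}\widehat L$ is Galois of degree at most $M$ over $\sigma^{-j}L$. Hence $\Lambda/L_\infty$ is a finite Galois extension.

Denote by $\Sigma$ the group of $\C$-automorphisms of $\Lambda$ which preserve $v$ and commute with some positive power of $\sigma$. It is normalized by $\sigma$. The finite group $\Gal(\Lambda/L_\infty)$ preserves $v$ and is normalized by $\sigma$, so it commutes with a power of $\sigma$. Thus
\begin{equation}\label{sub}
\Gal(\Lambda/L_\infty)\subseteq\Sigma\qquad\text{for every model }L.
\end{equation}

\begin{proposition}\label{Sigma}
The group $\Sigma$ has order at most $\max\{60,2d\}$.
\end{proposition}

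\begin{proof}
The group $\Sigma$ is the directed union of the subgroups $\Sigma_k$ of elements commuting with $\sigma^k$, so it is enough to bound these. Take a model $K=\C(x)$ with $K_\infty=\Lambda$. An element $t\in\Sigma_k$ is determined by $tx$. For large $j$ we have $\sigma^{kj}tx=Y(x)$, where $Y$ is a rational function commuting with $B_K^{\circ k}$. By (F2) and (F3), it follows that $tx=Y_i(\sigma^{ke}x)$, where $e\in\mathbb Z$ and $Y_i$ belongs to a finite list. Since $t$ preserves $v$, the integer $e$ is determined by $\deg Y_i$. Hence $\Sigma_k$ is finite.

As $\sigma$ normalizes $\Sigma_k$, the compositum $N$ of the fields $tK$, $t\in\Sigma_k$, is a model, and so is $N^{\Sigma_k}$. The extension $N/N^{\Sigma_k}$ is Galois with group $\Sigma_k$, and the corresponding endomorphism $\phi$ is bijective. The bound now follows from Lemma \ref{group}.
\end{proof}

\begin{corollary}\label{meet}
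For any models $K$ and $L$, the fields $K\cap L$ and $K\cap\Lambda^\Sigma$ are models.
\end{corollary}

\begin{proof}
Since $\Sigma$ is finite, there exists $x\in\Lambda^\Sigma\setminus\C$. By \eqref{sub}, $x\in K_\infty\cap L_\infty$. As $\sigma\Lambda^\Sigma=\Lambda^\Sigma$, the element $\sigma^jx$ lies in $K\cap L\cap\Lambda^\Sigma$ for large $j$.
\end{proof}

\section{Long chains and Galois coverings}

In this section we apply Theorem \ref{fiber} to the compositum and the intersection of two models. In this way a chain is treated as a whole, and no information about its individual steps is needed.

\begin{theorem}\label{key}
Let $K$ and $L$ be models such that $v(L)\geq 256\,v(K)$ and $\ell(K,L)\geq 8$. Then the Galois closure $N$ of $K/(K\cap L)$ is a model. If in addition $K_\infty=\Lambda$, then $N=K$.
\end{theorem}

\begin{proof}
By Corollary \ref{meet}, $I=K\cap L$ is a model. Write $K=\C(p)$, $L=\C(q)$, $I=\C(f(p))$, and regard $p$ and $q$ as rational functions of a generator of $KL$. By \eqref{halve},
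$$\deg q=[KL:L]\geq 256,\qquad \frac{\deg p}{\deg q}=\frac{v(L)}{v(K)}\geq 256.$$
Theorem \ref{fiber} gives $\chi(\cO_2^f)\geq 0$, so $g(N)\leq 1$.

Let $N'$ be the field generated over $\C$ by the conjugates of $\sigma p$ over $I$. These conjugates lie in $N$, because $\sigma p\in N$. They also lie in $\sigma N$, because they are conjugates of $\sigma p$ over $\sigma I$. Thus
$$\sigma K\subseteq N'\subseteq N\cap\sigma N.$$
By \eqref{halve}, the number of these conjugates is
\begin{equation}\label{many}
[I\cdot\sigma K:I]\geq[L\cdot\sigma K:L]\geq 128.
\end{equation}
By Lemma \ref{twelve}, applied to $\sigma N/\sigma I$, no non-trivial element of an inertia group fixes all of them. Hence the extension $\sigma N/N'$ is unramified.

Suppose that $g(N)=1$. Then $g(N')=1$, and $N/N'$ is unramified as well. Take a place of $N$, and let $x$ be the value of $p$ at it. Its ramification index over $\sigma K$ is $\nu_1^f(x)\deg_xB_K$. This is also the index over $\sigma K$ of its restriction to $N'$, and of any extension of that restriction to $\sigma N$. The last index equals $\nu_1^f(B_K(x))$. Therefore
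$$\nu_1^f(B_K(x))=\nu_1^f(x)\deg_xB_K,\qquad x\in\C\P^1,$$
and $B_K$ is a Latt\`es function by (F1), a contradiction. So $g(N)=0$. An unramified extension of fields of genus zero is trivial, whence $\sigma N=N'\subseteq N$.

Assume now that $K_\infty=\Lambda$, and let $\phi$ be the endomorphism of $\Gamma=\Gal(N/I)$ defined in the previous section. By \eqref{many}, $|\phi(\Gamma)|=[I\cdot\sigma N:I]>60$, so the second part of Lemma \ref{group} applies. For large $j$ we have $\sigma^jN\subseteq K$, which means that $\phi^j$ is trivial on $H=\Gal(N/K)$. Hence $H$ contains no reflections, and is therefore normal in $\Gamma$. Thus $K/I$ is Galois.
\end{proof}

This gives a version of \eqref{absorb} in which $\ell(K,L)$ no longer appears.

\begin{corollary}\label{small}
If $K$ and $L$ are models with $v(L)\geq 256\,d^7v(K)$, then $K\subseteq\widehat L$.
\end{corollary}

\begin{proof}
The model $K'=\sigma^{-7}K$ contains $K$ and satisfies $v(L)\geq 256\,v(K')$. If $\ell(K',L)\leq 7$, then $K\subseteq\widehat L$ by \eqref{absorb}. Otherwise, by Theorem \ref{key}, $K'$ lies in a model $N$ which is Galois over $K'\cap L$. Then $NL$ is a model Galois over $L$, and $K\subseteq NL\subseteq\widehat L$.
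\end{proof}

\section{Proof of the main results and examples}

By Corollary \ref{meet}, there exist models contained in $\Lambda^\Sigma$. Among them choose a model $J$ for which $[\widehat J:J]$ is maximal, and set
$$E=\widehat J=\C(w),\qquad F=B_E,\qquad \Gamma=\Gal(E/J).$$
Then $E_\infty=\Lambda$, $|\Gamma|\leq M$, and $F$ satisfies \eqref{equiv}. Call a model $L$ {\it reduced} if $L\subseteq E$ and $L\not\subseteq\sigma E$. Every model $L$ has exactly one reduced shift. Indeed, the set of $j$ with $\sigma^jL\subseteq E$ is non-empty, contains $j+1$ together with $j$, and is bounded below because $v(\sigma^jL)=d^{-j}v(L)$.

\begin{theorem}\label{reduced}
Let $L$ be a reduced model. Then $[E:L]<256Md^8$, and there exists a subgroup $H\subseteq\Gamma$ with $\phi(H)\subseteq H$ such that the model $I=E^H$ satisfies
$$\sigma^{37}I\subseteq L\subseteq I.$$
\end{theorem}

\begin{proof}
Since $\sigma^{-1}L\not\subseteq\widehat J$, Corollary \ref{small} gives $v(J)<256\,d^8v(L)$. As $v(E)\leq Mv(J)$, the first assertion follows. Since $2^{16}M\leq d^{22}$, it implies that
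$$\frac{v(L)}{v(\sigma^{30}E)}=\frac{d^{30}}{[E:L]}>256.$$

We construct a model $I$ with $\sigma^{37}I\subseteq L\subseteq I\subseteq E$ such that $E/I$ is Galois. If $\ell(\sigma^{30}E,L)\geq 8$, then $\sigma^{30}E$ is Galois over $L\cap\sigma^{30}E$ by Theorem \ref{key}, and we take $I=E\cap\sigma^{-30}L$.

Otherwise $L\cdot\sigma^{37}E$ is primitive over $L$, and we take $I=E\cap L_\infty$. By Lemma \ref{prim}(c),
$$\sigma^{37}I\subseteq(L\cdot\sigma^{37}E)\cap L_\infty=L.$$
By \eqref{sub}, the group $\Gal(\Lambda/L_\infty)$ fixes $J$ pointwise, and hence preserves $E$. Its fixed field in $E$ is $I$, so $E/I$ is Galois.

In both cases $I\cap J$ is a model by Corollary \ref{meet}. It is contained in $\Lambda^\Sigma$, and $E$ is Galois over it. By the choice of $J$ we have $[E:I\cap J]\leq[E:J]$, that is, $J\subseteq I$. Thus $I=E^H$ for a subgroup $H\subseteq\Gamma$, and $\phi(H)\subseteq H$ because $I$ is a model.
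\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Replacing $J$ by a shift, we may assume that $\C(z)$ is reduced. Write $z=\pi(w)$, so that $B\circ\pi=\pi\circ F$. Let $A$, $X$ satisfy \eqref{semi}. Then $\C(X(z))$ is a model contained in $E$. Hence for some $k\geq 0$ the element $y=\sigma^{-k}X(z)$ generates a reduced model $L$, and $\sigma y=A(y)$. By Theorem \ref{reduced} and Lemma \ref{chain}, $y=U(\theta_H(w))$, where $U$ is the connecting function of a chain of length $37$ from $F_H$ to $A$. Applying $\sigma^k$ we obtain \eqref{form}, and
$$\deg(U\circ\theta_H)=[E:L]<256Md^8<2^{13}d^9.$$
Conversely, \eqref{form} implies $A\circ X\circ\pi=X\circ\pi\circ F=X\circ B\circ\pi$, which gives \eqref{semi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{length}]
Write $X=X'\circ B^{\circ k}$ with $k$ maximal. Then $A\circ X'=X'\circ B$, and the models $K=\C(z)$, $L=\C(X')$ satisfy $L\subseteq K$ and $L\not\subseteq\sigma K$. We show that
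\begin{equation}\label{bound}
\ell(K,L)\leq\log_2M+74.
\end{equation}

Replacing $J$ by a shift, assume that $L$ is reduced, and let $\sigma^eK$ be the reduced shift of $K$. Since $\sigma^eL\subseteq E$, we have $e\geq 0$. Let $I_1=E^{H_1}$ and $I_2=E^{H_2}$ be the models which Theorem \ref{reduced} provides for $\sigma^eK$ and $L$. Put $\alpha=\ell(I_2,I_1)$ and $\beta=\ell(I_1,I_2)$. By \eqref{halve},
\begin{equation}\label{ab}
2^{\alpha+\beta}\leq[I_1I_2:I_1]\,[I_1I_2:I_2]=\frac{|H_1|\,|H_2|}{|H_1\cap H_2|^2}\leq|H_1H_2|\leq M.
\end{equation}

We have $I_2\subseteq L_\infty\subseteq K_\infty=(I_1)_\infty$. Hence the primitive extension $I_1\cdot\sigma^\alpha I_2$ of $I_1$ is trivial by Lemma \ref{prim}(c), and
$$\sigma^{\alpha+37}L\subseteq\sigma^{\alpha+37}I_2\subseteq\sigma^{37}I_1\subseteq\sigma^eK.$$
As $L\not\subseteq\sigma K$, this forces $e\leq\alpha+37$.

Next, $I_2\cdot\sigma^\beta I_1$ is primitive over $I_2$. Applying $\sigma^{37}$, and then Lemma \ref{prim}(b) with $\sigma^{37}I_2\subseteq L$, we see that $L\cdot\sigma^{\beta+37}I_1$ is primitive over $L$. By Lemma \ref{prim}(a), so is its subfield $L\cdot\sigma^{\beta+37+e}K$. Thus $\ell(K,L)\leq\alpha+\beta+74$, and \eqref{bound} follows from \eqref{ab}.

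Put $s=\max\{1,\ell(K,L)\}$, so that $s\leq\log_2d+79$, and let $K'=L\cdot\sigma^sK$. The inclusions $L\subseteq K'\subseteq K$ give a decomposition $X'=X_0\circ U$. By Lemma \ref{chain}, $U$ is the connecting function of a chain of length $s$ from $B$ to $\widetilde B=B_{K'}$, and $\deg U\leq d^s$. The extension $K'/L$ is primitive, so $K'\subseteq\widehat L$ and $\deg X_0\leq M\leq d^6$. This proves the first assertion.

If $A\sim B$, take for $X$ the connecting function of any chain from $B$ to $A$. Then $K\subseteq L_\infty$ by \eqref{conn}, so $K'=L$ by Lemma \ref{prim}(c). Lemma \ref{chain} now gives a chain of length $s$ from $B$ to $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{period}]
We begin with three observations, writing $\Lambda_\sigma$ for $\Lambda$. First, $\Lambda_{\sigma^k}=\Lambda_\sigma$, since a model $K$ for $\sigma^k$ lies in the model $K\cdot\sigma K\cdots\sigma^{k-1}K$ for $\sigma$.

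Second, for any model $L$, the field $\Lambda_\sigma$ is the largest finite Galois extension of $L_\infty$ which $\sigma$ maps into itself. Indeed, if $L_\infty(a)$ is such an extension, then $(\sigma^{-j}L)(a)$ is a model for large $j$. Two automorphisms of $\Omega$ which agree on $L_\infty$ preserve the same Galois extensions of $L_\infty$. Hence $\Lambda_\sigma$ depends only on the restriction of $\sigma$ to $L_\infty$.

Third, if an automorphism $a$ of a field normalizes a finite group $G$ of automorphisms and $b\in Ga$, then $a^j=b^j$ for some $j$ with $1\leq j\leq|G|$. This is because two of the elements $b^ia^{-i}\in G$, $0\leq i\leq|G|$, coincide.

Now let $C$ be a curve as in the theorem, of period $k$. Let $\C(x,y)$ be its function field, where $x,y$ are the coordinates, and let $\Omega$ be an algebraic closure of this field. There is a $\C$-automorphism $\tau$ of $\Omega$ with $\tau x=A_1^{\circ k}(x)$ and $\tau y=A_2^{\circ k}(y)$. On the field $\Phi_1=\bigcup_j\C(\tau^{-j}x)$, the rule $\tau^{-j}x\mapsto A_1(\tau^{-j}x)$ defines an automorphism whose $k$th power is $\tau$. Extend it to an automorphism $\sigma_1$ of $\Omega$. Define $\Phi_2$ and $\sigma_2$ in the same way from $y$ and $A_2$. By the first two observations, $\Lambda_{\sigma_1}=\Lambda_\tau=\Lambda_{\sigma_2}$. We restrict all three automorphisms to this field $\Lambda$.

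By the third observation, with $G=\Gal(\Lambda/\Phi_i)$, each $\sigma_i^k$ has a common positive power with $\tau$. Hence $\sigma_2$ commutes with a positive power of $\sigma_1$. Both $\sigma_1$ and $\sigma_2$ divide $v$ by $d$, so $\sigma_2\sigma_1^{-1}$ belongs to the group $\Sigma$ associated with $\sigma_1$. By Proposition \ref{Sigma} and the third observation, $\sigma_1^j=\sigma_2^j$ for some $j$ with $1\leq j\leq\max\{60,2d\}$. Then $(A_1^{\circ j}(x),A_2^{\circ j}(y))=(\sigma_1^jx,\sigma_1^jy)$ is a generic point of $C$, and therefore $k\leq j$.
\end{proof}

We finish with examples showing that the bounds have the right order. The first is a variant of examples in \cite{semi} and \cite{zm}. Let $n=2^s$ with $s\geq 2$, let $d=n+2$, and set
$$B_i=z^2\big(z^{n/2^i}+1\big)^{2^i},\qquad V_i=z\big(z^{n/2^i}+1\big)^{2^{i-1}}.$$
Then $B_{i-1}=V_i\circ z^2$ and $B_i=z^2\circ V_i$ for $1\leq i\leq s$. This is a chain from $B=z^2(z^n+1)$ to $A=z^2(z+1)^n$. The polynomial $B$ is non-special, since it has a finite critical fixed point and more than two critical points.

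Let $U$ be the connecting function of an arbitrary chain from $B$ to $A$, of length $t$, and take $x$ with $U(x)=-1$. The point $U(\infty)$ is fixed by $A$ while $-1$ is not, so $x\neq\infty$. All finite critical points of $B$ are simple, and hence \eqref{conn} gives
$$2^s\leq\deg_x(A\circ U)=\deg_x(U\circ B)\leq\deg_xB^{\circ(t+1)}\leq 2^{t+1}.$$
Thus $t\geq\log_2(d-2)-1$. Further, the function $Y=V_1\circ\dots\circ V_s$ satisfies $B\circ Y=Y\circ A$. Its degree is
$$(d/2)^s=d^{\,\log_2d-O(1)}.$$
This number is odd, so $Y$ is not a rational function of $A$. Therefore both bounds in Theorem \ref{length} are sharp up to the additive constants.

This long chain has the form predicted by Theorem \ref{main}. The function $F=B$ satisfies \eqref{equiv} for the cyclic group of order $n$ and the endomorphism $\phi(\gamma)=\gamma^2$, and the functions $B_i$ are exactly its quotients $F_H$.

Finally, let $A_1=z(z^{d-1}+1)$ and $A_2=\zeta A_1$, where $\zeta$ is a primitive root of unity of order $d-1$. Both functions have a parabolic fixed point, so they are non-special. The map $(A_1,A_2)$ sends the line $y=\zeta^ix$ to the line $y=\zeta^{i+1}x$, so the diagonal has period $d-1$. Hence the linear growth of the bound in Theorem \ref{period} cannot be improved.

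\begin{thebibliography}{99}

\bibitem{bea} A. Beaumont, {\it On the centralizers of endomorphisms of the projective line}, arXiv:2512.13523.

\bibitem{ch} Z. Chatzidakis, E. Hrushovski, {\it Difference fields and descent in algebraic dynamics, I}, J. Inst. Math. Jussieu 7 (2008), 653--686.

\bibitem{cohn} R. M. Cohn, {\it Difference algebra}, Interscience, New York, 1965.

\bibitem{gt} R. Guralnick, J. Thompson, {\it Finite groups of genus zero}, J. Algebra 131 (1990), 303--341.

\bibitem{ham} Y. O. Hamidoune, {\it On the connectivity of Cayley digraphs}, European J. Combin. 5 (1984), 309--312.

\bibitem{ms} A. Medvedev, T. Scanlon, {\it Invariant varieties for polynomial dynamical systems}, Ann. of Math. 179 (2014), 81--177.

\bibitem{mil} J. Milnor, {\it On Latt\`es maps}, in: Dynamics on the Riemann sphere, Eur. Math. Soc., Z\"urich, 2006, 9--43.

\bibitem{ol} J. E. Olson, {\it On the sum of two sets in a group}, J. Number Theory 18 (1984), 110--120.

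\bibitem{semi} F. Pakovich, {\it On semiconjugate rational functions}, Geom. Funct. Anal. 26 (2016), 1217--1243.

\bibitem{gen} F. Pakovich, {\it On algebraic curves $A(x)-B(y)=0$ of genus zero}, Math. Z. 288 (2018), 299--310.

\bibitem{rec} F. Pakovich, {\it Recomposing rational functions}, Int. Math. Res. Not. (2019), no. 7, 1921--1935.

\bibitem{lat} F. Pakovich, {\it On generalized Latt\`es maps}, J. Anal. Math. 142 (2020), 1--39.

\bibitem{fin} F. Pakovich, {\it Finiteness theorems for commuting and semiconjugate rational functions}, Conform. Geom. Dyn. 24 (2020), 202--229.

\bibitem{low} F. Pakovich, {\it Lower bounds for genera of fiber products}, arXiv:2201.08231.

\bibitem{int} F. Pakovich, {\it On intersections of function fields}, arXiv:2603.29609.

\bibitem{per} F. Pakovich, {\it Bounds on periods of curves for split rational maps}, arXiv:2611.29437.

\bibitem{ritt} J. F. Ritt, {\it Permutable rational functions}, Trans. Amer. Math. Soc. 25 (1923), 399--448.

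\bibitem{zm} M. Zieve, P. M\"uller, {\it On Ritt's polynomial decomposition theorems}, arXiv:0807.3578.

\end{thebibliography}

\end{document}
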